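\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Gl}{\operatorname{Gl}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\cd}{\mathcal D}
\newcommand{\ck}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Algebras given by 3-cycles and loops]{Derived equivalence of
2-Calabi--Yau tilted algebras given by 3-cycles and loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sum of arrow-disjoint 3-cycles and powers of loops in a finite quiver
defines a monomial algebra. We classify the finite-dimensional algebras
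of this form up to derived equivalence, for arbitrary quivers and
arbitrary powers, when the characteristic is not 2. The invariant is read
off from the quiver. The class contains the endomorphism algebras of
maximal rigid objects in cluster tubes and all quadratic monomial
2-Calabi--Yau tilted algebras. As a tool we show that, over any algebra of
Gorenstein dimension at most 1, a wild Auslander--Reiten component of
perfect complexes contains a shifted projective module.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mutation of a maximal rigid object in a 2-Calabi--Yau category may change
the derived category of its endomorphism algebra. For cluster categories
of type $A$, Buan--Vatne~\cite{BV} determined the resulting derived
equivalence classes. Yang~\cite{Y} did so for cluster tubes. There, by
Vatne~\cite{V}, the quiver is mutation equivalent to one of type $A$ once
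its single loop $\varphi$ is removed, and the relations are $\varphi^2$
and the paths of length 2 in 3-cycles. Yang proved that, for a fixed
number of vertices, the number of 3-cycles is a complete derived invariant.

These algebras are gentle. Both results are now covered by the derived
classification of gentle algebras of Amiot--Plamondon--Schroll~\cite{APS}
and Opper~\cite{O}, which builds on \cite{AG,LP,OPS}.
Amiot--Br\"ustle~\cite{AB} constructed the corresponding equivalences for
skew-gentle algebras. These works rest on a description of the
indecomposable complexes by curves on a surface.

Here we keep the shape of Yang's relations, drop all conditions on the
quiver, and allow any number of loops, each with a relation $\varphi^m$
for an arbitrary $m\geq2$. The algebras are in general wild and not
quadratic, so no list of indecomposable complexes is available. Our main
result, Theorem~\ref{t:main}, is a complete derived invariant for them.
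One cuts the quiver at its branch vertices and follows the boundaries of
the pieces. The invariant consists of some numbers attached to each piece,
a permutation, and a $\Z^2$-valued weight function modulo coboundaries.
Loops with $m\geq3$ behave differently from those of~\cite{Y}: their
cyclic order along the boundary is a derived invariant
(Example~\ref{e:loops}). The theorem is stated in Section~\ref{s:prelim}.

In Section~\ref{s:wild} we prove that, over any algebra of Gorenstein
dimension at most 1, a wild Auslander--Reiten component of the perfect
derived category contains a shifted projective module
(Theorem~\ref{t:wild}). For hereditary algebras this follows from
\cite{Rin,ABPRS}, and for self-injective algebras from \cite{W,HKR}.
In Section~\ref{s:components} we use it to recover the branch vertices,
the permutation and the weights from the derived category.

In Section~\ref{s:construction} we construct derived equivalences by
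gluing those of \cite{APS,AB}. The classification is completed in
Section~\ref{s:classification}. There the loops with $m\geq3$ are deformed
into field extensions, an idea we take from
Geiss--Leclerc--Schr\"oer~\cite{GLS}.

By Garcia Elsener~\cite{GE}, the relations of a monomial 2-Calabi--Yau
tilted algebra come from powers of arrow-disjoint cycles. So our theorem,
together with Happel's for path algebras~\cite{H88}, settles the whole
quadratic case, and in addition allows all powers of loops. We do not
treat cycles of length at least 4, or proper powers of cycles of length 2
or 3. Characteristic 2 is excluded only for quivers with a fork
(Section~\ref{ss:walks}).

Throughout, $k$ is a field and $D=\Hom_k(?,k)$. Paths are composed from
left to right and modules are right modules, with $P_v=e_vA$ and
$I_v=D(Ae_v)$. The suspension is $\Sigma$. Derived equivalences are taken
to be standard, as we may by~\cite{Ric1}.

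\section{Preliminaries on the algebras}\label{s:prelim}

\subsection{The algebras}
Let $Q$ be a finite connected quiver. Let $W\neq0$ be a sum of terms, no
two of which share an arrow, such that each term is a cycle of three
distinct arrows or a power $\varphi^{m+1}$ of a loop with $m\geq2$. Let
$A=A(Q,W)$ be the quotient of $kQ$ by the paths of length 2 in these
3-cycles and by the powers $\varphi^m$. \emph{We always assume that $A$ is
finite-dimensional.} It is the Jacobian algebra of $(Q,W)$ if the numbers
$m+1$ are invertible in $k$, and it is 2-Calabi--Yau tilted in any
characteristic \cite{A,L}.

A loop is \emph{short} if $m=2$ and \emph{long} if $m\geq3$. Each vertex
$v$ carries at most one loop. Put $m_v=m$ if it carries a long loop, and
$m_v=1$ otherwise. From now on a \emph{cycle} means a 3-cycle or a short
loop of $W$. An arrow is \emph{free} if it does not occur in $W$.

In the proofs we also allow the relation of a long loop at $v$ to be any
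monic polynomial of degree $m_v$. The algebra keeps the same basis of
paths, which we call the \emph{non-zero paths}. Let $R_v$ be the algebra
generated by the long loop at $v$, with $R_v=k$ if there is none. We say
that $A$ is \emph{of field type} if all $R_v$ are fields.

\subsection{Walks, and the main theorem}\label{ss:walks}
A \emph{port} at $v$ is a pair $(\gamma,\alpha)$ of consecutive arrows of
a cycle such that $\gamma$ ends and $\alpha$ starts at $v$. Thus a short
loop gives one port. A \emph{slot} at $v$ is a port at $v$ or an end of a
free arrow lying at $v$.

A \emph{leaf} is a vertex with $m_v=1$ and one slot. A \emph{fork} is a
vertex with $m_v=1$ and three slots, two of which are joined to leaves by
free arrows. These two leaves are the \emph{tips} of the fork and are no
longer counted as leaves. Reflecting at tips gives derived equivalences
and changes none of the data below, so we assume that tips are sinks. A
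\emph{branch vertex} is a vertex with $m_v>1$, or a vertex with at least
three slots which is not a fork. Let $V$ be the set of branch vertices and
$\Xi$ the set of their slots.

We \emph{walk} in $Q$ as follows. To leave through a slot, follow its
outgoing arrow if it has one, and otherwise follow its free arrow
backwards. We arrive in a slot at some vertex. If this is a branch vertex,
the walk ends. At any other vertex with two slots, we leave through the
other slot. At a leaf or a fork we turn, leaving through the slot of
arrival. Tips are never visited. There are three kinds of \emph{stops},
each with a \emph{weight}:
\[
\text{backward step: }(1,0),\qquad\text{turn at a fork: }(1,0),\qquad
\text{turn at a leaf: }(0,1).
\]
The weight of a walk is the sum of the weights of its stops. The walk
leaving through $\xi\in\Xi$ is the \emph{segment} of $\xi$. It ends in a
slot $\sigma\xi\in\Xi$ and has a weight $w(\xi)\in\N^2$. The map $\sigma$
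is a permutation. All other maximal walks are \emph{closed}.

To \emph{cut} at a branch vertex, discard its long loop, if any, and
replace the vertex by one new leaf for each slot. The connected components
obtained by cutting at all branch vertices are the \emph{sheets}. The
\emph{type} of a sheet consists of its numbers $t$ of 3-cycles, $l$ of
short loops and $o$ of forks, and of the multiset of weights of the closed
walks of $Q$ lying in it.

For $z\colon V\to\Z^2$ write $z(\xi)$ for the value at the vertex of
$\xi$, and put
\[\partial z(\xi)=z(\xi)-z(\sigma\xi).\]
A \emph{similarity} $(\theta,z)$ from $A$ to another such algebra $B$
consists of bijections $\theta$ between their branch vertices, between the
slots at these, and between their sheets, and of a map $z\colon V\to\Z^2$,
such that
\begin{itemize}
\item $\theta$ respects the vertex and the sheet of each slot, the numbers
$m_v$ and the types of the sheets;
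\item $\theta\sigma=\sigma\theta$ and $w_B\circ\theta=w_A+\partial z$.
\end{itemize}

\begin{theorem}\label{t:main}
Let $A=A(Q,W)$ and $B=A(Q',W')$. If $Q$ or $Q'$ has a fork, assume that
$\operatorname{char}k\neq2$. Then $A$ and $B$ are derived equivalent if
and only if there is a similarity from $A$ to $B$.
\end{theorem}

We keep this assumption on the characteristic from now on.

\subsection{Homological properties}
For a term $c$ of $W$, let $\Lambda_c$ be the subalgebra generated by
$kQ_0$ and the arrows of $c$. It is self-injective. The next lemma holds
with arbitrary monic relations at all loops, short or long. For quadratic
monomial algebras, compare~\cite{CSZ}.

\begin{lemma}\label{l:basic}
\begin{itemize}
\item[a)] $A$ is Gorenstein of dimension at most $1$. A module of finite
projective dimension is projective over each $\Lambda_c$.
\item[b)] Induction gives an equivalence from
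$\prod_c\underline{\operatorname{mod}}\,\Lambda_c$ to the singularity
category of $A$.
\item[c)] $\HH^2(A)=\bigoplus_c\HH^2(\Lambda_c)$.
\end{itemize}
\end{lemma}
\begin{proof}
The basis of paths shows that the $\Lambda_c$-$\Lambda_{c'}$-bimodule $A$
is projective if $c\neq c'$, and is the sum of $\Lambda_c$ and a
projective bimodule if $c=c'$. Write $\Omega_A$ for the kernel of
$A\otimes_{kQ_0}A\to A$. As $A$ is the coproduct over $kQ_0$ of the
$\Lambda_c$ and the path algebra of the free arrows, we have
(see~\cite{BD})
\[
\Omega_A\cong\bigoplus_cA\otimes_{\Lambda_c}\Omega_{\Lambda_c}
\otimes_{\Lambda_c}A\ \oplus\ (\text{projective}).
\]
Tensoring with a module $X$ shows that its syzygy is, up to projective
summands, induced from the syzygies of its restrictions. Restriction
preserves projectives and injectives, so a) follows. It also follows that
the unit and the counit for induction and restriction are invertible in
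the singularity categories, which is b). For c), apply
$\Ext^1_{A^e}(?,A)$ and use that projective $\Lambda_c$-bimodules are
injective.
\end{proof}

Hence $\nu=?\otimes^L_ADA$ and $\tau=\Sigma^{-1}\nu$ are autoequivalences
of $\cd=\cd^b(\operatorname{mod}A)$ and of $\per A$. We put
\[T^{(s,d)}=\tau^{-s}\nu^{-d}.\]
Derived equivalences commute with these functors.

\subsection{Modules along a walk}
Let $\alpha$ be an arrow which is not a long loop. No non-zero path
contains $\alpha$ twice, since $A$ is finite-dimensional. Put
$G_\alpha=\alpha A$ and $J_\alpha=D(A\alpha)$. Let $M_\alpha$ be the space
$J_\alpha\oplus G_\alpha$, on which the arrows act diagonally, except that
$\alpha$ sends $f\in J_\alpha$ to $f(\alpha)\alpha\in G_\alpha$. This
gives an exact sequence of modules
\[0\to G_\alpha\to M_\alpha\to J_\alpha\to0.\]
If $\alpha$ lies on a cycle $c$, then $G_\alpha$ is induced from a simple
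$\Lambda_c$-module, and $\nu G_\alpha\cong J_\alpha$. By
Lemma~\ref{l:basic}~b), these indecomposable modules $G_\alpha$ are
pairwise non-isomorphic and not perfect.

For a slot $\xi$ at $v$ define
\begin{align*}
C^-_\xi&=\begin{cases}M_\gamma&\text{if $\xi$ has an incoming arrow }\gamma,\\
P_v/\alpha A&\text{if $\xi$ is the start of a free arrow }\alpha,\end{cases}\\
C^+_\xi&=\begin{cases}M_\alpha&\text{if $\xi$ has an outgoing arrow }\alpha,\\
\ker(I_v\to I_u)&\text{if $\xi$ is the end of a free arrow }u\to v.\end{cases}
\end{align*}
A walk \emph{carries} $C^+_\xi$ when it leaves through $\xi$, and
$C^-_\xi$ when it arrives in $\xi$. The \emph{stop module} of a stop is
$P_v/\alpha A$ for a backward step along an arrow $\alpha$ starting at
$v$, it is $P_v/(P_x\oplus P_y)$ for a fork $v$ with tips $x,y$, and it is
$P_v$ for a leaf $v$.

\begin{lemma}\label{l:walk}
The module carried by a walk changes only at stops. At a stop of weight
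$e$ it changes from $C$ to $T^eC$, which is the stop module. In particular
$C^-_{\sigma\xi}\cong T^{w(\xi)}C^+_\xi$ for $\xi\in\Xi$.
\end{lemma}
\begin{proof}
Along an arrow this is the definition, because
$\tau(P_v/\alpha A)=\ker(I_u\to I_v)$ for a free arrow
$\alpha\colon v\to u$. At a vertex $v$ with two slots, both modules are
obtained from the simple module at $v$ in the same way: attach $J_\gamma$
on top if the slot of arrival has an incoming arrow $\gamma$, and attach
$G_\alpha$ below if the other slot has an outgoing arrow $\alpha$. At a
leaf the two modules are $I_v$ and $P_v$. At a fork they are
$\ker(I_x\oplus I_y\to I_v)$ and $P_v/(P_x\oplus P_y)$.
\end{proof}

The proof is local. So the lemma remains valid after cutting at some
branch vertices, where we keep the designation of forks and tips from $Q$.

\section{Wild Auslander--Reiten components}\label{s:wild}

In this section $A$ is any finite-dimensional algebra which is Gorenstein
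of dimension at most $1$. The category $\per A$ has Auslander--Reiten
triangles with translation $\tau$, and these are Auslander--Reiten
triangles in $\cd$, see~\cite{H91}. By assumption $\tau^{-1}$ preserves
$\cd^{\leq0}$ and $\tau$ preserves $\cd^{\geq0}$. For $Z\in\cd^{\leq0}$
choose $A^r\to Z$ with cone in $\cd^{\leq-1}$. Applying $\tau^{-n}$ with
$n\geq0$, we see that
\begin{equation}\label{e:span}
H^0(\tau^{-n}Z)\text{ is spanned by the maps }
A\xrightarrow{\,u\,}\tau^{-n}A\xrightarrow{\tau^{-n}y}\tau^{-n}Z,
\quad y\in H^0(Z).
\end{equation}

\begin{lemma}\label{l:compare}
Let $X\xrightarrow{f}Y\xrightarrow{g}C\to\Sigma X$ be a triangle in $\cd$
with $f$ irreducible.
\begin{itemize}
\item[a)] For any $u\colon U\to C$, one of $u$ and $g$ factors through the
other.
\item[b)] If $H^0(f)$ is not surjective, then $H^0(\tau^nf)$ is injective
for all $n\geq0$.
\end{itemize}
\end{lemma}
\begin{proof}
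Part a) is classical. Factor $f$ through the homotopy pullback of $g$ and
$u$. Either the first factor is a section or the second is a retraction.

b) If $\Hom(\tau^{-n}A,f)$ is not injective, some map
$\Sigma\tau^{-n}A\to C$ does not factor through $g$. By a), $g$ factors
through $\Sigma\tau^{-n}A\in\cd^{\leq-1}$. So $H^0(g)=0$.
\end{proof}

Let $\ck$ be a component of $\per A$ of the form $\Z\Delta$, where
$\Delta$ is a valued quiver. Thus $\ck$ consists of pairwise
non-isomorphic objects $\tau^mZ_x$, with Auslander--Reiten triangles
\begin{equation}\label{e:mesh}
\tau Z_x\to\bigoplus_{x\to y}Z_y^{a_{xy}}\oplus
\bigoplus_{y\to x}\tau Z_y^{a_{xy}}\to Z_x\to\Sigma\tau Z_x .
\end{equation}
We call $\ck$ \emph{wild} if the matrix $(a_{xy})$ of some finite
connected full subquiver $\Delta'$ has spectral radius $\lambda>2$. This
persists when $\Delta'$ is enlarged. Choose $p_x\geq1$ with
$\sum_xp_xa_{xy}=\lambda p_y$ on $\Delta'$.

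Let $h$ be an $\N$-valued function on objects which is additive on direct
sums. It is \emph{subadditive at $Z$} if $h(E)\leq h(\tau Z)+h(Z)$, where
$E$ is the middle term of the Auslander--Reiten triangle ending at $Z$.
Such functions go back to~\cite{HPR}. We say that $h$ \emph{vanishes on
the left} if for each $Z\in\ck$ we have $h(\tau^mZ)=0$ for $m\gg0$, and
\emph{on the right} if this holds for $m\ll0$.

\begin{lemma}\label{l:growth}
Let $\ck$ be wild and put $\beta(m)=\sum_{x\in\Delta'}p_xh(\tau^mZ_x)$.
\begin{itemize}
\item[a)] Let $n\geq1$. If $h$ is subadditive at $\tau^mZ_x$ for
$x\in\Delta'$ and $-n\leq m<n$, then
$\beta(n)+\beta(-n)\geq(\lambda-2)(\lambda-1)^{n-1}\beta(0)$.
\item[b)] Let $h$ be subadditive on $\ck$ and let $X\in\ck$. If
$h(\tau^mX)$ is bounded for $m\geq0$ (for $m\leq0$), then $h$ vanishes on
the left (on the right). If it is bounded on $\Z$, then $h=0$ on $\ck$.
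\end{itemize}
\end{lemma}
\begin{proof}
Put $s_n=\sum_{|m|\leq n}\beta(m)$. Summing the inequalities with
coefficients $p_x$ gives
$\beta(n)+\beta(-n)+2s_{n-1}\geq\lambda s_{n-1}$. Hence
$s_n\geq(\lambda-1)s_{n-1}$, and a) follows. In b), subadditivity passes
boundedness from each $\tau$-orbit to its neighbours. Enlarge $\Delta'$ to
contain a given vertex, and apply a) to the translates of $h$.
\end{proof}

\begin{theorem}\label{t:wild}
Every wild component of $\per A$ contains a shift of an indecomposable
projective module.
\end{theorem}
\begin{proof}
Suppose that $\ck$ does not. Then each functor $\Hom(\tau^m\Sigma^iA,?)$
takes the Auslander--Reiten triangles of $\ck$ to short exact sequences.
As $\lambda>2$, there is $X=Z_x$ with $x\in\Delta'$ whose triangle
\[X\xrightarrow{(f_i)}E_1\oplus\dots\oplus E_r\xrightarrow{(g_i)}\tau^{-1}X\]
has $r\geq3$ indecomposable middle terms.

The top cohomological degree of $\tau^{-m}X$ does not increase with $m$.
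Suppose that it tends to $-\infty$, and let $X\in\cd^{\geq b}$. For $i<b$
we have $H^i(\tau^mX)=0$ for $|m|\gg0$, so $H^i$ is zero on $\ck$ by
Lemma~\ref{l:growth}. This forces $\tau^{-m}X=0$ for large $m$, which is
absurd. After shifting and translating, we may therefore assume that the
top degree of $\tau^{-m}X$ is $0$ for all $m\geq0$. Put $h=\dim H^0$. By
Lemma~\ref{l:growth}, $h(\tau^{-m}X)$ is unbounded for $m\geq0$.

We claim that for each $i$ some $H^0(\tau^mg_i)$ is not surjective.
Suppose this fails for $i=1$. Then $H^0(X)\to H^0(E_2\oplus E_3)$ is
surjective, and so are all its translates. Since $X$ is a middle term of
the triangle ending at $E_j$, we get
\[
2h(X)\leq\sum_{j=2,3}\bigl(h(\tau E_j)+h(E_j)\bigr)\leq h(\tau X)+h(X).
\]
The same holds for all translates of $X$. So $h(\tau^{-m}X)$ does not
increase with $m$, a contradiction. There remain two cases.

Case 1: some $H^0(\tau^mf_i)$ is not surjective. By the claim and
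Lemma~\ref{l:compare}~b), both $H^0(\tau^nf_i)$ and $H^0(\tau^ng_i)$ are
injective for $n\gg0$. So $h(\tau^nX)$ is bounded for $n\geq0$, and $h$
vanishes on the left. Take a left
$\operatorname{add}(\tau^{-1}A)$-approximation $A\to U$, and let $h'(Z)$
be the dimension of the cokernel of $\Hom(U,Z)\to H^0(Z)$. This cokernel
is right exact on Auslander--Reiten triangles, so $h'$ is subadditive. It
vanishes on the left since $h'\leq h$, and on the right by~\eqref{e:span}.
Hence $h'=0$, and so $h(\tau Z)=0$ implies $h(Z)=0$. Therefore $h=0$ on
$\ck$, a contradiction.

Case 2: all $H^0(\tau^mf_i)$ are surjective. Then for each $n\geq0$ the
space $H^0(X)$ is spanned by the images of $H^0(\tau^nX)$ under the maps
$\tau^nX\to X$. We adapt an argument of Kerner~\cite{K} for regular
modules. A map $u\colon A\to\tau^{-2n}A$ defines, as in~\eqref{e:span}, a
natural transformation $u_Z\colon H^0(Z)\to H^0(\tau^{-2n}Z)$. Let
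$\Phi(Z)$ consist of those elements of $H^0(\tau^{-2n}Z)$ which every map
$Z\to Z_y$ with $y\in\Delta'$ sends into the image of $u_{Z_y}$. Then
$\Phi$ is a subfunctor containing the image of $u$, and for $y\in\Delta'$
\[
\dim\Phi(Z_y)\leq h(Z_y),\qquad\dim\Phi(\tau^{2n}Z_y)\leq h(Z_y).
\]
Let $\tau Z\to E\to Z$ be an Auslander--Reiten triangle such that $\tau Z$
is none of the $Z_y$. Every map $\tau Z\to Z_y$ factors through $E$, so
$\Phi(\tau Z)\to\Phi(E)\to\Phi(Z)$ is exact. Thus Lemma~\ref{l:growth}~a)
applies to $\dim\Phi$ between the translates $0$ and $2n$. It gives
$\Phi(\tau^nX)=0$ once $n$ exceeds a bound which is independent of $u$. So
$u_{\tau^nX}=0$, and $u_X=0$ by naturality. As this holds for all $u$,
\eqref{e:span} yields $H^0(\tau^{-2n}X)=0$, a contradiction.
\end{proof}

\section{Components containing projective modules}\label{s:components}

In this section $A$ is an algebra of field type as in
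Section~\ref{s:prelim}.

\subsection{The shape of the components}
Let $\xi$ be a slot at $v$. Define $p_\xi\colon P_v\to C^-_\xi$ by
$e_v\mapsto\gamma$ if $\xi$ has an incoming arrow $\gamma$, and as the
projection otherwise. Let $F_\xi$ be the complex $p_\xi$ in degrees $0$
and $1$. Then $F_\xi\cong P_u$ for a free arrow $v\to u$, and
$F_\xi\cong\tau P_u$ for a free arrow $u\to v$.

Given a port $(\gamma,\alpha)$ and integers $i<j$, we say that a perfect
complex $Z$ has \emph{form} $(i,j)$ if there is a triangle
$\tau^iG_\alpha\to Z\to\tau^jG_\gamma\to\Sigma\tau^iG_\alpha$. As
$\tau G_\gamma=\Sigma^{-1}J_\gamma$, for $i\leq0<j$ this is the truncation
triangle $t_{\leq0}Z\to Z\to t_{\geq1}Z$. Both truncations are
indecomposable and not perfect. So every complex of form $(i,j)$ is
indecomposable.

\begin{lemma}\label{l:ar}
The Auslander--Reiten triangle ending at $P_v$ has middle term
$\bigoplus_\xi F_\xi^{m_v}$, where $\xi$ runs through the slots at $v$. If
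$\xi$ is a port, $F_\xi$ has form $(0,1)$. The natural map $F_\xi\to P_v$
is irreducible with cone $C^-_\xi$, and some irreducible map
$\tau P_v\to F_\xi$ has cone $C^+_\xi$.
\end{lemma}
\begin{proof}
Choose a non-zero linear form $\varepsilon$ on $R_v$, and extend it by
zero on the other paths. It defines a map $\omega\colon P_v\to I_v$ onto
the socle. The middle term $E$ is the complex $\omega$ in degrees $0$ and
$1$, and $R_v$ acts on it. The map $\omega$ factors through each $p_\xi$.
For $C^-_\xi=M_\gamma$, use the map to $I_v$ given by the linear form
which is zero on $J_\gamma$ and sends $\gamma a$ to $\varepsilon(a)$. We
obtain a map $\bigoplus_\xi R_v\otimes_kF_\xi\to E$. On cohomology it
gives the decompositions
\[
\operatorname{rad}P_v=\bigoplus_\alpha R_v\otimes G_\alpha,\qquad
I_v/\operatorname{soc}I_v=\bigoplus_\gamma R_v\varepsilon\otimes J_\gamma,
\]
over the arrows other than long loops which start, respectively end, at
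$v$. So it is an isomorphism. The assertion on $C^+_\xi$ is dual.
\end{proof}

We use the following version of a well-known argument of Hoshino for
torsion pairs. Let $X\to E\to Y$ be an Auslander--Reiten triangle. If
$Y\notin\cd^{\leq0}$, then $\Hom(U,?)$ makes it short exact for every
$U\in\cd^{\leq0}$. Together with the dual statement, this shows:
\begin{equation}\label{e:split}
\begin{gathered}
t_{\leq0}\text{ takes the triangle to a split sequence if }Y\notin\cd^{\leq0},\\
t_{\geq1}\text{ takes the triangle to a split sequence if }X\notin\cd^{\geq1}.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:ray}
Let $\xi=(\gamma,\alpha)$ be a port at $v$. Put $Z_0=P_v$ and $Z_1=F_\xi$.
There are complexes $Z_n$ of form $(0,n)$ and Auslander--Reiten triangles
$\tau Z_n\to\tau Z_{n-1}\oplus Z_{n+1}\to Z_n$ for all $n\geq1$.
\end{lemma}
\begin{proof}
By induction, the triangle starting at $Z_n$ has middle term
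$Z_{n-1}\oplus E$ for some $E$. We must show that $E$ has form $(-1,n)$,
and then put $Z_{n+1}=\tau E$. For $n\geq2$ both parts of \eqref{e:split}
apply. They give $t_{\leq0}E=\tau^{-1}G_\alpha$ and
$t_{\geq1}E=\tau^nG_\gamma$, as required.

For $n=1$, apply \eqref{e:split} to the triangle and to its translate.
This gives $t_{\geq1}E=\tau G_\gamma$ and $t_{\leq0}\tau E=G_\alpha$. Let
$L$ be the cone of the resulting map $\tau^{-1}G_\alpha\to t_{\leq0}E$.
Then $L\in\cd^{\leq0}$, and $\tau L\in\cd^{\geq1}$ by the octahedral
axiom. Since $\nu^{-1}$ preserves $\cd^{\geq0}$, $L$ is a module. In
$K_0(\cd)$ we have $[P_v]=[G_\alpha]+[G_\gamma]$, hence
$[E]=[\tau^{-1}G_\alpha]+[\tau G_\gamma]$ and $[L]=0$. So $L=0$.
\end{proof}

Take the quiver with vertex set $Q_0$ formed by the free arrows, and
attach an infinite ray $v\to\cdot\to\cdot\to\cdots$ for each port at $v$.
Let $\Delta$ be a connected component of the result. To its vertices we
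assign the $P_v$ and the complexes $Z_n$. By the last two lemmas they
satisfy \eqref{e:mesh}, where $a_{xy}$ is $m_x$ times the number of edges
between $x$ and $y$, and $m_x=1$ on the rays. Moreover $m_x$ is the
dimension of the residue field of the endomorphism ring of $Z_x$.

Each of these objects is the only $Z$ in its $\tau$-orbit with
$Z\notin\cd^{\geq1}$ and $\tau Z\in\cd^{\geq1}$. The module $H^0(Z)$
determines the vertex or the port, and $n$ is the least integer with
$\tau^{-n}Z_n\in\cd^{\leq0}$. So the components of $\per A$ containing
projective modules are the $\Z\Delta$, and they are pairwise distinct.

Suppose that $A$ has a cycle. Then each $\Delta$ is infinite. If
$\Z\Delta$ is not wild, all finite connected subgraphs of $\Delta$ are
Dynkin. As no $m_v$ equals 2, $\Delta$ then has type $A_\infty$,
$A_\infty^\infty$ or $D_\infty$. Therefore \emph{$\Z\Delta$ is wild if and
only if $\Delta$ contains a branch vertex}.

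No wild $\Z\Delta$ equals $\Sigma^i\Z\Delta_1$ with $i>0$. Indeed, for its
objects we would have $\tau^mZ\in\cd^{\geq1}$ and
$\tau^{-m}Z\in\cd^{\leq-i}$ for $m\gg0$. By Lemma~\ref{l:growth}, $H^0$
would be zero on $\Z\Delta$, which contains a projective module.

\subsection{Cones of irreducible maps}
Consider the group of automorphisms of $A$ which fix the isomorphism
classes of all $P_v$ and all $G_\alpha$. It fixes the objects of each
$\Z\Delta$. A \emph{twist} of a complex is its image under an element of
this group.

\begin{lemma}\label{l:twist}
In Lemma~\ref{l:ray}, the cone of any irreducible map $Z_2\to Z_1$ is a
twist of $\tau M_\gamma$. The cone of any irreducible map
$Z_1\to\tau^{-1}Z_2$ is a twist of $\tau^{-1}M_\alpha$.
\end{lemma}
\begin{proof}
The statements are dual. Let $f\colon Z_2\to Z_1$ be irreducible. By
\eqref{e:split}, $t_{\leq0}f$ is invertible. So the cone of $f$ is that of
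a map $\tau^2G_\gamma\to\tau G_\gamma$. It is therefore $\tau C$, where
$C$ is an extension of $J_\gamma$ by $G_\gamma$ of finite projective
dimension.

If $\gamma$ does not lie on $c$, then $G_\gamma$ is projective over
$\Lambda_c$, so $\Ext^1_{\Lambda_c}(J_\gamma,G_\gamma)=0$. If it does,
then over $\Lambda_c$ both modules are simple up to projective summands,
and this group is $k$. By Lemma~\ref{l:basic}~a), the classes of $C$ and
$M_\gamma$ in it are non-zero. After rescaling they agree. Hence we can
identify $C$ with $M_\gamma$ as a $kQ_0$-module in such a way that the two
actions of each $\Lambda_c$ are conjugate by some $1+h_c$, and the two
actions of each free arrow $\delta$ differ by some $h_\delta$. Here $h_c$
and $h_\delta$ are linear maps $J_\gamma\to G_\gamma$.

The action on $M_\gamma$ identifies the ideal $A\gamma A$ with
$\Hom_k(J_\gamma,G_\gamma)$, so we view $h_c$ and $h_\delta$ as elements
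of this ideal, whose square is zero. Conjugating each $\Lambda_c$ by
$1+h_c$ and adding $h_\delta$ to each $\delta$ defines an endomorphism
$\phi$ of $A$. It is the identity on $A\gamma A$ and modulo $A\gamma A$,
so it is an automorphism. It fixes the classes of all $P_v$ and
$G_\alpha$, and it takes $M_\gamma$ to $C$.
\end{proof}

\begin{lemma}\label{l:distinct}
Let $\gamma$ and $\gamma'$ be the incoming arrows of ports lying in wild
components. If $M_\gamma$ is a twist of $\tau^a\Sigma^bM_{\gamma'}$, then
$a=b=0$ and $\gamma=\gamma'$.
\end{lemma}
\begin{proof}
Suppose that $U\in\cd$ has no non-zero perfect summand. Then every map
$\tau Z\to U$ factors through the middle term of the Auslander--Reiten
triangle. So for any map $U\to U'$ the dimension of the cokernel of
$\Hom(?,U)\to\Hom(?,U')$ is subadditive.

Let $v$ be the target of $\gamma$, let $g\colon G_\gamma\to M_\gamma$ be
the inclusion, and let $\Phi$ be the image of $\Hom(?,g)$. It is such a
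cokernel, with $U=\tau G_\gamma$. It is non-zero at $P_v$ and zero at
$\tau^{-n}P_v$ for $n\geq1$. By Lemma~\ref{l:growth},
$\Hom(\tau^nP_v,M_\gamma)\neq0$ for infinitely many $n\geq0$. So the top
degree of $\tau^{-n}M_\gamma$ is $0$ for all $n\geq0$. The same holds for
$\gamma'$, whence $b=0$.

By symmetry assume $a\geq0$. There is a triangle
$\tau^aG_{\gamma'}\xrightarrow{g'}M_\gamma\to\tau^aJ_{\gamma'}$. We claim
that the map $p\colon P_v\to M_\gamma$, $e_v\mapsto\gamma$, factors
through $g'$. If not, then by Lemmas~\ref{l:compare} and~\ref{l:ar} the
map $g'$ factors through $p$, hence through $g$. The quotient $\bar\Phi$
of $\Phi$ by the image of $\Hom(?,g')$ is then a cokernel as above, with
$U=\tau G_\gamma\oplus\tau^aG_{\gamma'}$. It embeds into
$\Hom(?,\tau^aJ_{\gamma'})=D\Hom(\tau^aG_{\gamma'},?)$, which is zero at
$\tau^nP_v$ for $n>a$. By Lemma~\ref{l:growth}, $\bar\Phi(P_v)=0$. So $p$
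does factor through $g'$.

Thus $H^0(\tau^aG_{\gamma'})\neq0$, which forces $a=0$, and $G_\gamma$
embeds into $G_{\gamma'}$. By symmetry they are isomorphic. Hence
$\gamma=\gamma'$.
\end{proof}

\subsection{Invariance of the permutation and the weights}

\begin{proposition}\label{p:invariance}
Let $A$ and $B$ be of field type and let $F\colon\per A\to\per B$ be a
derived equivalence. There are compatible bijections $\theta$ of branch
vertices, of their slots and of the sheets without cycles, and a map
$z\colon V\to\Z^2$, such that $\theta$ preserves the $m_v$ and the types
of these sheets, and
\[
FP_v\cong T^{z(v)}P_{\theta v}\ \ (v\in V),\qquad
\theta\sigma=\sigma\theta,\qquad w_B\circ\theta=w_A+\partial z .
\]
If the sheet of $\xi\in\Xi$ has a cycle, then $FC^\pm_\xi$ is a twist of
$T^{z(\xi)}C^\pm_{\theta\xi}$.
\end{proposition}
\begin{proof}
Up to shift, $F$ matches the components $\Z\Delta$ of $A$ and $B$ which
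contain branch vertices. If $A$ has a cycle, then so has $B$ by
Lemma~\ref{l:basic}, and this follows from Theorem~\ref{t:wild}.
Otherwise both algebras are hereditary, and the shifts of $\Z\Delta$ are
the only components with finitely many $\tau$-orbits \cite{H88,Rin,ABPRS}.

So we obtain isomorphisms $\theta$ of the underlying graphs of the
$\Delta$, preserving the $m_x$, with
$FZ_x\cong\tau^{-n_x}\Sigma^bZ_{\theta x}$. Here $b$ depends only on
$\Delta$. They preserve branch vertices, and the slots at a vertex are the
edges at it. Define $z$ by $T^{z(v)}=\tau^{-n_v}\Sigma^b$.

A sheet without cycles is a chain in $\Delta$, which leads from a branch
vertex to a branch vertex, a leaf or a fork. So $\theta$ matches these
sheets and commutes with $\sigma$ on their slots. In the last two cases
$\sigma\xi=\xi$, and $w(\xi)$ depends only on the graph. For the first
case, let $\epsilon\in\{0,1\}$ record whether a step from $x$ to $y$ is
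backward. By \eqref{e:mesh}, its value for $B$ is $\epsilon+n_x-n_y$.
Summing along the chain gives the formula for the weights.

Now let the sheet of $\xi\in\Xi$ have a cycle, and let $v$ be the vertex
of $\xi$. The edge $\xi$ starts an infinite unbranched chain in $\Delta$,
which ends with the ray of a port $(\gamma,\alpha)$. Different slots give
different ports, and $C^-_\xi$ is a $\tau$-translate of $M_\gamma$ by
Lemma~\ref{l:walk}. Each Auslander--Reiten triangle along the chain is a
homotopy cartesian square. Any one of its four irreducible maps may be
prescribed, and opposite maps have isomorphic cones. By
Lemmas~\ref{l:ar} and~\ref{l:twist}, the cone of every irreducible map
$F_\xi\to P_v$ is therefore a twist of $C^-_\xi$, and the cone of every
irreducible map $\tau P_v\to F_\xi$ is a twist of $C^+_\xi$. The same
holds for $B$, which proves the last assertion.

Finally apply $F$ to $C^-_{\sigma\xi}\cong T^{w_A(\xi)}C^+_\xi$. We find
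that $C^-_{\theta\sigma\xi}$ is a twist of
\[T^{\,w_A(\xi)+\partial z(\xi)-w_B(\theta\xi)}\,C^-_{\sigma\theta\xi}.\]
By Lemma~\ref{l:distinct}, the two slots agree and the exponent is zero.
\end{proof}

\section{Construction of derived equivalences}\label{s:construction}

In this section the algebras $R_v$ are arbitrary.

\subsection{Gluing}
Let $\Gamma$ be an algebra. Given objects $X_\xi\in\per\Gamma$, indexed by
the slots at some of the branch vertices $v$, let $\Gl(\Gamma;X)$ be the
homotopy pushout of
\[\per\Gamma\longleftarrow\coprod_\xi k\longrightarrow\coprod_vR_v\]
in dg categories up to Morita equivalence~\cite{Ke}. A derived equivalence
which matches the objects $X_\xi$ induces an equivalence of the pushouts.
Gluing may be done in several stages.

Suppose that the $X_\xi$ are the projective modules at distinct vertices
of $\Gamma$. Resolve $\Gamma$ by a dg path algebra. The morphism complexes
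of the strict pushout are then direct sums of tensor products over $k$. By
the K\"unneth formula, $\Gl(\Gamma;X)$ is given by the algebra obtained by
identifying vertices and freely adjoining the $R_v$. In particular, if
$\Gamma$ arises from $A$ by cutting, and $P_\xi$ is the projective module
at the new leaf $\xi$, then $\per A=\Gl(\Gamma;P)$.

\subsection{Equivalences between sheets}
View a sheet as an algebra $S$ in its own right, so that all its walks are
closed. Suppose that it has a cycle. It is gentle if it has no forks. In
general it is skew-gentle, the two tips of a fork forming one special
vertex.

We recall the geometric model of \cite{OPS,APS,AB}. There is an oriented
marked surface with a line field, and graded arcs between marked points
give objects of $\per S$. The surface has one puncture for each cycle, one
orbifold point for each fork and one boundary component for each closed
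walk. The boundary intervals between marked points correspond to the
stops. The arc parallel to such an interval gives the shifts of the stop
module. Normalise signs so that a small circle around an ordinary point
has winding number $-2$. Then the winding number is $-3$ at a 3-cycle,
$-1$ at a short loop or an orbifold point, and $d$ at a boundary component
of weight $(s,d)$.

Let $S$ have $n$ vertices and $b$ closed walks, of total weight $(s,d)$,
and let $g$ be the genus. Counting slots and computing the Euler
characteristic gives
\begin{equation}\label{e:count}
2n=3t+l+3o+2s+d,\qquad4g=4-2b+t-l-o-d .
\end{equation}

We use the following result from \cite[Theorem 4.1 and its proof]{APS} and
\cite[Section 5]{AB}; the latter needs characteristic different from 2.
Take an orientation-preserving diffeomorphism from the marked surface of
$S'$ to that of $S$, respecting punctures and orbifold points, and a
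homotopy between the two line fields. Then the images of the graded arcs
of the indecomposable projective $S'$-modules form a tilting complex over
$S$ with endomorphism algebra $S'$.

\begin{lemma}\label{l:sheets}
Let $S$ and $S'$ be sheets with the same $t$, $l$ and $o$, and fix a
weight-preserving bijection between their closed walks. On each closed
walk of $S'$ choose at most one leaf $u$, together with a shifted stop
module $X_u$ on the corresponding walk of $S$. Then some derived
equivalence $\per S'\to\per S$ takes each $P_u$ to $X_u$.
\end{lemma}
\begin{proof}
Without cycles, $S$ and $S'$ are orientations of one tree of type $A$ or
$D$, and there is a single closed walk. Use reflection functors, followed
by powers of $\tau$ and $\Sigma$.

Suppose that there is a cycle. The genera agree by \eqref{e:count}. So
there is a diffeomorphism which induces the given bijection, respects both
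kinds of punctures and the orbifold points, and takes the arc of each
$P_u$ to that of $X_u$. The gradings of these arcs specify a homotopy
between the two line fields along the corresponding boundary intervals.
The obstruction to extending it is a first cohomology class relative to
these intervals. It vanishes on the circles around punctures, orbifold
points and boundary components, since the winding numbers agree there. So
it comes from $H^1(\mathbb S,\partial\mathbb S;\Z)\cong H_1(\mathbb S;\Z)$,
where $\mathbb S$ is the surface with punctures and orbifold points filled
in. That is, it is given by intersection with an integral 1-cycle.

The winding number at a puncture differs by $\pm1$ from that at an
ordinary point. Hence pushing the puncture along a closed curve changes
the obstruction by plus or minus intersection with that curve. After a
suitable push the obstruction vanishes, and the result quoted above
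applies.
\end{proof}

\subsection{Changing the weights}

\begin{lemma}\label{l:models}
Let $z\colon V\to\Z^2$ be such that $w'=w+\partial z$ takes values in
$\N^2$. There is an algebra $A'$ with the same $V$, $R_v$, $\Xi$, $\sigma$
and types of sheets as $A$, and with weights $w'$. Suppose that in each
sheet with cycles the first coordinates of all $w'(\xi)$ exceed the number
of forks. Then we may assume that $A'$ has no port at a branch vertex.
\end{lemma}
\begin{proof}
In a sheet with cycles, the stops along a closed walk can be put in any
order. Indeed, contracting a free arrow removes one stop. Inserting a free
arrow at a port adds one stop, just before arrival or just after
departure, depending on its orientation. Moving two tips interchanges a
fork and a leaf. So we can order the stops, and choose the leaves to be
glued, as $w'$ prescribes. Under the last hypothesis, let each segment
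begin with a backward step. A chain between two slots of $\Xi$ is
reoriented, and the other sheets without cycles are unchanged.

It remains to see that $A'$ is finite-dimensional. Otherwise some closed
path has only non-zero powers. As the weights of closed walks are
unchanged, this path is a cyclic concatenation of segments of weight zero
and long loops. The sum of $\partial z$ over these segments is zero, so
they have weight zero in $A$ too. The same concatenation then shows that
$A$ is infinite-dimensional.
\end{proof}

\begin{proposition}\label{p:sufficient}
Let $(\theta,z)$ be a similarity from $A$ to $B$ with
$R_v\cong R_{\theta v}$ for all $v\in V$. There is a derived equivalence
which takes $P_v$ to $T^{z(v)}P_{\theta v}$ for all $v\in V$.
\end{proposition}
\begin{proof}
We suppress $\theta$. Composing with some $T^c$, we may assume that $z$
takes values in $\N^2$. Write each coordinate of $z$ as the sum of the
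indicator functions of its superlevel sets. Along the partial sums, each
coordinate of each weight moves monotonically. By Lemma~\ref{l:models} it
suffices to treat the case $z=e\cdot1_U$, where $e$ is $(1,0)$ or $(0,1)$
and $U\subseteq V$ may be empty.

Let $S$ be the product of the sheets of $A$, and let $A_U$ be obtained by
cutting $A$ at $V\setminus U$ only. Let $\eta$ be a slot at a vertex of
$V\setminus U$. If $\sigma\eta$ lies at $U$, then $w_A(\eta)\geq e$.
Otherwise $\sigma\eta$ is a leaf of $A_U$. In both cases the walk from the
leaf $\eta$ meets a stop before it reaches $U$. By Lemma~\ref{l:walk}, the
object $T^eP_\eta$ of $\per A_U$ is a shift of the module of this stop. So
it is induced from the object $T^eP_\eta$ of $\per S$. The autoequivalence
$T^e$ of $\per A_U$ therefore gives
\[
\per A=\Gl(A_U;P)\ \simeq\ \Gl(A_U;T^eP)=\Gl(S;X),
\]
where $X_\xi=P_\xi$ for slots at $U$, and $X_\xi=T^eP_\xi$ for the others.
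Over $S$ we have $P_{\sigma\xi}\cong T^{w_A(\xi)+(0,1)}P_\xi$. Hence
\[X_{\sigma\xi}\cong T^{w_B(\xi)+(0,1)}X_\xi .\]
The projective modules $P_\xi$ over the sheets of $B$ satisfy the same
relations. Apply Lemma~\ref{l:sheets}, choosing one slot in each orbit of
$\sigma$. The resulting equivalence takes $P_\xi$ to $X_\xi$ for all
$\xi$. Thus $\Gl(S;X)\simeq\per B$, and we have an equivalence
$F\colon\per A\to\per B$.

By construction $FP_v\cong P_v$ for $v\in V\setminus U$. For $v\in U$, the
object $F^{-1}P_v$ is induced from $T^{-e}P_v\in\per A_U$, which is a
shift of the injective $A_U$-module $I_v$. A non-zero path from a leaf
$\eta$ follows the walk and does not get past the first stop, except to
enter a tip. So $I_v$ vanishes at all the $\eta$. The induced module is
then its extension by zero, which is the injective $A$-module at $v$.
Hence $F^{-1}P_v\cong T^{-e}P_v$.
\end{proof}

\subsection{Adding stops}
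Let $(\gamma,\alpha)$ be a port at $v$ and let $N\geq1$. Add free arrows
\[v=v_0\xrightarrow{\delta_1}v_1\to\cdots\xrightarrow{\delta_N}v_N\]
and move the port to $v_N$. Call the new algebra $A[\gamma,N]$. This adds
$(N,0)$ to the weight of the walk through $\gamma$ and changes no other
data. The following lemma is a variant of the theorem of
Barot--Lenzing~\cite{BL} on one-point extensions.

\begin{lemma}\label{l:add}
Suppose that a derived equivalence from $A$ to $B$ takes a twist of
$M_\gamma$ to a twist of some $T^cM_{\gamma'}$. Then $A[\gamma,N]$ and
$B[\gamma',N]$ are derived equivalent.
\end{lemma}
\begin{proof}
After composing with autoequivalences, the equivalence takes $M_\gamma$ to
$M_{\gamma'}$. So it suffices to show that, for $A^+=A[\gamma,N]$, the
category $\per A^+$ arises from $\per A$ by freely adjoining a chain of
$N$ morphisms starting at $M_\gamma$.

Put $L_i=P_v/\delta_1\cdots\delta_iA^+$ for $1\leq i\leq N$. Then
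$\RHom(L_i,Y)$ is the complex $Ye_v\to Ye_{v_i}$. By
finite-dimensionality, every non-zero path from $v$ which ends with
$\gamma$ starts with $\delta_1$. It follows that $\RHom(L_i,L_j)$ is $k$
for $i\geq j$ and $0$ for $i<j$. Killing the $L_i$ contracts the chain. So
by the description of pushouts above, restriction identifies $\per A$ with
the right orthogonal of the $L_i$ in $\per A^+$.

There are surjections $M_\gamma\to L_N\to\dots\to L_1$, where $M_\gamma$
is the restricted $A$-module. Their kernels are the module $M_\gamma$ of
$A^+$ and the simple modules at $v_{N-1},\dots,v_1$. By
Lemma~\ref{l:walk}, these are the modules $\tau(P_{v_{i-1}}/\delta_iA^+)$.
By Serre duality, $\RHom(Y,?)$ vanishes on them for $Y\in\per A$. So
$\RHom(Y,L_i)=\RHom(Y,M_\gamma)$, as required.
\end{proof}

\section{Derived equivalence classification}\label{s:classification}

\subsection{Algebras without branch vertices}
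For gentle algebras the next result is due to
Avella-Alaminos--Geiss~\cite{AG}.

\begin{proposition}\label{p:tame}
If $A$ and $B$ have no branch vertices and are derived equivalent, then
their sheets have the same type.
\end{proposition}
\begin{proof}
We may assume that $k$ is algebraically closed. Let $X\to Y$ be an arrow
in the Auslander--Reiten quiver of $\per B$, where $X$ and $Y$ are not
$\tau$-periodic and have two middle terms each. We claim that some
irreducible map $X\to Y$ has a shifted stop module as its cone.

For gentle $B$ this follows from \cite[Sections 2, 4 and 5]{OPS}. An
indecomposable perfect complex which is not fixed by $\tau$ is given by an
arc. Its middle terms are obtained by moving either end to the adjacent
marked point, and the cone of each of the two maps is given by the
boundary interval traversed.

Suppose that $B$ has forks. Take two copies of its quiver without the
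tips, and join the two copies $v^\pm$ of each fork by
$v^+\to\cdot\leftarrow v^-$. This is a gentle algebra $\tilde B$ with an
involution, and its skew group algebra is Morita equivalent to $B$. The
induction functor $\pi\colon\per\tilde B\to\per B$ takes stop modules to
stop modules. It has the following standard properties (see~\cite{RR}, and
\cite[Section 2]{AB} for derived categories). It takes Auslander--Reiten
triangles to sums of such triangles. Each indecomposable object is a
summand of $\pi\tilde Y$ for some indecomposable $\tilde Y$. The object
$\pi\tilde Y$ has two indecomposable summands if $\tilde Y$ is invariant,
and is indecomposable otherwise.

The involution fixes no marked point. So it swaps the ends of an invariant
arc $\tilde Y$, and hence its two middle terms. These are not isomorphic,
because the surface is not an unpunctured annulus. So each summand of
$\pi\tilde Y$ has only one middle term. Consequently our arrow $X\to Y$ is
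the image of an arrow between non-invariant arcs, and the claim follows
from the gentle case.

Now take a closed walk of $A$, of weight $c$. It passes through an arrow
$\gamma$ of a cycle. Distinct stops have non-isomorphic stop modules, so
by Lemma~\ref{l:walk} the stabiliser of $M_\gamma$ under the functors $T$
is $\Z c$. Apply the claim to the image of the arrow $Z_2\to Z_1$ of
Lemma~\ref{l:twist}. It shows that the equivalence takes a twist of
$M_\gamma$ to a translate of some $M_{\gamma'}$, where $\gamma'$ lies on a
cycle of $B$. Comparing stabilisers, the closed walk through $\gamma'$
also has weight $c$. By Lemma~\ref{l:add} we may add a stop to both walks
and repeat. So $c$ occurs at least as often for $B$ as for $A$. By
symmetry the multisets of weights agree.

The numbers $t$ and $l$ agree by Lemma~\ref{l:basic}~b). The number of
vertices is a derived invariant, so $o$ agrees by~\eqref{e:count}.
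\end{proof}

\subsection{Algebras of field type}

\begin{proposition}\label{p:field}
If $A$ and $B$ are of field type and derived equivalent, then there is a
similarity from $A$ to $B$.
\end{proposition}
\begin{proof}
By Propositions~\ref{p:invariance} and~\ref{p:tame} we may assume that
there are branch vertices. Then each sheet contains a slot of $\Xi$. We
have to match the sheets with cycles, and we do so by labelling their
boundaries with large numbers of stops.

Let $\xi_1,\dots,\xi_r$ be the slots of $\Xi$ in sheets with cycles, and
let $N_1,\dots,N_r$ be positive integers. Apply the last assertion of
Proposition~\ref{p:invariance} and Lemma~\ref{l:add} alternately, $r$
times. We obtain derived equivalent algebras $A^+$ and $B^+$. In step $i$
we add $N_i$ stops to the segment of $\xi_i$, and $N_i$ stops to the
segment of some slot $\eta_i$ of $B$. Proposition~\ref{p:invariance} for
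$A^+$ and $B^+$ gives $\theta$ and $z$ with
\[
w_B\circ\theta-w_A+\sum_i(N_i,0)\,
\bigl(1_{\theta^{-1}\eta_i}-1_{\xi_i}\bigr)=\partial z .
\]
The cokernel of $\partial$ is torsion-free, since $\partial$ is the
coboundary map of a graph. So if $w_B\circ\theta-w_A$ is not a coboundary,
the equation confines $(N_i)$ to a proper affine subspace. There are only
finitely many possibilities for $\theta$ and the $\eta_i$, and we choose
$(N_i)$ outside all these subspaces. Then $w_B\circ\theta-w_A$ is a
coboundary. We also choose the $N_i$, and the differences between their
sums over distinct orbits of $\sigma$, to be large compared with the sizes
of the two quivers.

By Lemma~\ref{l:models} and Proposition~\ref{p:sufficient} we may replace
$A^+$ and $B^+$ by algebras with the same permutations and the same types
of sheets, which have no ports at branch vertices, in such a way that the
equivalence takes $P_v$ to $P_{\theta v}$ for all $v\in V$. This does not
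change the total weight of any orbit of $\sigma$.

Let $e$ be the sum of the idempotents at the branch vertices. The ideal
$A^+eA^+$ is a projective right module, since a path can enter a branch
vertex only by a free arrow. So the derived category of $A^+/A^+eA^+$ is
the right orthogonal of $eA^+$, and likewise for $B^+$. Hence the two
quotient algebras are derived equivalent. Their blocks of infinite global
dimension are the sheets with cycles, with the leaves coming from $\Xi$
deleted. By Proposition~\ref{p:tame} there is a bijection between these
blocks which preserves $t$, $l$, $o$ and the weights of the closed walks.

An orbit of $\sigma$ with $j$ elements and total weight $(s,d)$ gives a
closed walk of weight $(s-j,d+j)$ in its block. Its image under $\theta$
gives the same weight. By the choice of the $N_i$, no other closed walk on
either side has this weight. So the bijection of blocks is compatible with
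$\theta$, and it preserves the weights of the remaining closed walks. It
therefore completes $\theta$ to a similarity from $A$ to $B$.
\end{proof}

\subsection{Nilpotent loops}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Sufficiency is Proposition~\ref{p:sufficient}. Suppose that $A$ and $B$
are derived equivalent. Let $\mathcal O=k[[q]]$ and $K=k((q))$. Define an
$\mathcal O$-free algebra $\mathcal A$ by the presentation of $A$, with
$\varphi^m=q$ for each long loop. Then $\mathcal A\otimes K$ is of field
type. By Rickard's lifting theorem~\cite{Ric2}, a tilting complex over $A$
with endomorphism algebra $B$ lifts to one over $\mathcal A$, whose
endomorphism algebra $\mathcal B$ is $\mathcal O$-free with
$\mathcal B/q\mathcal B\cong B$. So $\mathcal A\otimes K$ and
$\mathcal B\otimes K$ are derived equivalent.

We claim that $\mathcal B$ has the presentation of $B$, with the relation
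of each loop $\varphi$ replaced by a monic lift
$f_\varphi\in\mathcal O[\varphi]$. Suppose that this holds modulo $q^n$.
Lifting the polynomials gives a deformation modulo $q^{n+1}$, which
differs from $\mathcal B/q^{n+1}\mathcal B$ by a class in $\HH^2(B)$. We
use Lemma~\ref{l:basic}~c). For a 3-cycle $\HH^2(\Lambda_c)=0$, since no
non-zero path of $\Lambda_c$ is parallel to a relation. For a loop, each
class is realised by adding $q^n$ times a polynomial of lower degree to
$f_\varphi$. So the presentation lifts, and the claim follows by passing
to the limit.

The algebras $A$, $B$, $\mathcal A\otimes K$ and $\mathcal B\otimes K$
have the same number of simple modules. So each $f_\varphi$ is a power of
an irreducible polynomial over $K$. By Lemma~\ref{l:basic}~b), the
singularity category of $\mathcal A\otimes K$ is semisimple, and its
indecomposable objects have endomorphism ring $K$. The same then holds for
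$\mathcal B\otimes K$. Hence each $f_\varphi$ is irreducible or the square
of a linear polynomial. Now count the blocks with exactly one
indecomposable object in the four singularity categories. The number of
squares equals the number of short loops of $A$, which equals that of $B$.
So $f_\varphi=(\varphi-a)^2$ for each short loop, and $f_\varphi$ is
irreducible for each long loop.

Replacing each short loop $\varphi$ by $\varphi-a$, we see that
$\mathcal B\otimes K$ is of field type, with the same combinatorial data
as $B$. Proposition~\ref{p:field} over $K$ gives the similarity.
\end{proof}

\subsection{Examples}

\begin{example}
The endomorphism algebra of a basic maximal rigid object in the cluster
tube of rank $n$ has $n-1$ vertices, one short loop, no forks and no
branch vertices. It has a single closed walk, of weight $(n-2-2t,\,t+1)$.
So for fixed $n$ the number $t$ of 3-cycles is a complete derived
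invariant. This is Yang's theorem~\cite{Y}.
\end{example}

\begin{example}\label{e:loops}
Take the 3-cycle $1\to2\to3\to1$, a free arrow $3\to4$, and loops at $1$,
$2$ and $4$ with relations $\varphi_1^a$, $\varphi_2^b$ and $\varphi_4^c$.
Call the algebra $A_{a,b,c}$. If $a,b,c\geq3$, there are three branch
vertices with one slot each. They are permuted cyclically by $\sigma$, and
the total weight is $(1,0)$. So two such algebras are derived equivalent
if and only if their triples agree up to a cyclic permutation. For
instance, $A_{3,4,5}$ and $A_{4,3,5}$ are not derived equivalent, although
their singularity categories are equivalent. In contrast, $A_{2,4,5}$ and
$A_{4,2,5}$ have only two branch vertices, and they are derived
equivalent.
\end{example}

\begin{thebibliography}{99}

\bibitem{A} C.~Amiot, \emph{Cluster categories for algebras of global
dimension 2 and quivers with potential}, Ann. Inst. Fourier \textbf{59}
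(2009), 2525--2590.

\bibitem{AB} C.~Amiot and T.~Br\"ustle, \emph{Derived equivalences between
skew-gentle algebras using orbifolds}, Doc. Math. \textbf{27} (2022),
arXiv:1912.04367.

\bibitem{APS} C.~Amiot, P.-G.~Plamondon and S.~Schroll, \emph{A complete
derived invariant for gentle algebras via winding numbers and Arf
invariants}, Selecta Math. \textbf{29} (2023), arXiv:1904.02555.

\bibitem{ABPRS} M.~Auslander, R.~Bautista, M.~I.~Platzeck, I.~Reiten and
S.~O.~Smal{\o}, \emph{Almost split sequences whose middle term has at most
two indecomposable summands}, Canad. J. Math. \textbf{31} (1979), 942--960.

\bibitem{AG} D.~Avella-Alaminos and C.~Geiss, \emph{Combinatorial derived
invariants for gentle algebras}, J. Pure Appl. Algebra \textbf{212}
(2008), 228--243.

\bibitem{BL} M.~Barot and H.~Lenzing, \emph{One-point extensions and
derived equivalence}, J. Algebra \textbf{264} (2003), 1--5.

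\bibitem{BD} G.~M.~Bergman and W.~Dicks, \emph{Universal derivations and
universal ring constructions}, Pacific J. Math. \textbf{79} (1978),
293--337.

\bibitem{BV} A.~B.~Buan and D.~F.~Vatne, \emph{Derived equivalence
classification for cluster-tilted algebras of type $A_n$}, J. Algebra
\textbf{319} (2008), 2723--2738.

\bibitem{CSZ} X.-W.~Chen, D.~Shen and G.~Zhou, \emph{The
Gorenstein-projective modules over a monomial algebra}, arXiv:1501.02978.

\bibitem{GE} A.~Garcia Elsener, \emph{Monomial Gorenstein algebras and the
stably Calabi--Yau property}, arXiv:1807.07018.

\bibitem{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Rigid modules
and Schur roots}, Math. Z. \textbf{295} (2020), 1245--1277.

\bibitem{H88} D.~Happel, \emph{Triangulated categories in the
representation theory of finite dimensional algebras}, London Math. Soc.
Lecture Note Ser. \textbf{119}, Cambridge Univ. Press, 1988.

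\bibitem{H91} D.~Happel, \emph{Auslander--Reiten triangles in derived
categories of finite-dimensional algebras}, Proc. Amer. Math. Soc.
\textbf{112} (1991), 641--648.

\bibitem{HKR} D.~Happel, B.~Keller and I.~Reiten, \emph{Bounded derived
categories and repetitive algebras}, J. Algebra \textbf{319} (2008),
arXiv:math/0702302.

\bibitem{HPR} D.~Happel, U.~Preiser and C.~M.~Ringel, \emph{Vinberg's
characterization of Dynkin diagrams using subadditive functions with
application to $D\mathrm{Tr}$-periodic modules}, Lecture Notes in Math.
\textbf{832}, Springer, 1980, 280--294.

\bibitem{Ke} B.~Keller, \emph{On differential graded categories},
International Congress of Mathematicians, Vol.~II, Eur. Math. Soc., 2006,
151--190.

\bibitem{K} O.~Kerner, \emph{Tilting wild algebras}, J. London Math. Soc.
(2) \textbf{39} (1989), 29--47.

\bibitem{L} S.~Ladkani, \emph{2-CY-tilted algebras that are not Jacobian},
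arXiv:1403.6814.

\bibitem{LP} Y.~Lekili and A.~Polishchuk, \emph{Derived equivalences of
gentle algebras via Fukaya categories}, Math. Ann. \textbf{376} (2020),
arXiv:1801.06370.

\bibitem{O} S.~Opper, \emph{On auto-equivalences and complete derived
invariants of gentle algebras}, arXiv:1904.04859.

\bibitem{OPS} S.~Opper, P.-G.~Plamondon and S.~Schroll, \emph{A geometric
model for the derived category of gentle algebras}, arXiv:1801.09659.

\bibitem{RR} I.~Reiten and C.~Riedtmann, \emph{Skew group algebras in the
representation theory of Artin algebras}, J. Algebra \textbf{92} (1985),
224--282.

\bibitem{Ric1} J.~Rickard, \emph{Derived equivalences as derived
functors}, J. London Math. Soc. (2) \textbf{43} (1991), 37--48.

\bibitem{Ric2} J.~Rickard, \emph{Lifting theorems for tilting complexes},
J. Algebra \textbf{142} (1991), 383--393.

\bibitem{Rin} C.~M.~Ringel, \emph{Finite dimensional hereditary algebras
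of wild representation type}, Math. Z. \textbf{161} (1978), 235--255.

\bibitem{V} D.~F.~Vatne, \emph{Endomorphism rings of maximal rigid objects
in cluster tubes}, Colloq. Math. \textbf{123} (2011), 63--93.

\bibitem{W} W.~W.~Wheeler, \emph{The triangulated structure of the stable
derived category}, J. Algebra \textbf{165} (1994), 23--40.

\bibitem{Y} D.~Yang, \emph{Endomorphism algebras of maximal rigid objects
in cluster tubes}, arXiv:1004.1303.

\end{thebibliography}

\end{document}
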